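\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bra}[1]{\left(#1\right)}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title{\scshape The balanced Voronoi formulas for $\mathrm{GL}(n)$\\
by finite Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

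\begin{abstract}
We give a short proof of the balanced Voronoi formulas of Miller and Zhou
\cite{MZ} for cusp forms on $\GL(N,\Z)\backslash\GL(N,\R)$. Suitably grouped,
the formulas with hyper-Kloosterman sums of dimensions $(L,M)$ and $(L-1,M+1)$
are Fourier transforms of each other on a finite cyclic group. Hence all of
them follow from the usual Voronoi formula of Miller and Schmid \cite{MS2},
and each choice of $(L,M)$ implies that formula in return.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Voronoi formula converts an additively twisted sum of Fourier coefficients of
an automorphic form into a sum of coefficients of the contragredient form.
Miller and Schmid proved such a formula for $\GL(3)$ in \cite{MS1} and for
$\GL(N)$ in \cite{MS2}; see \cite{GL,IT,KZ,JL} for other approaches. Its dual
side carries hyper-Kloosterman sums of dimension $N-2$.

A balanced formula shares these $N-2$ dimensions between the two sides. The
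first example, on $\GL(4)$, is due to Li and Miller and underlies the spectral
reciprocity formula of \cite{BLM}. Zhou \cite{Zhou} treated $\GL(N)$ under
additional hypotheses, and Miller and Zhou \cite{MZ} deduced the general case
from the formula of \cite{MS2}. They open an $M$-dimensional hyper-Kloosterman
sum inside a Dirichlet series, apply the usual Voronoi formula, and open $M$
more variables on the dual side. The resulting $4M$ nested sums over divisors
and residues are reordered, and then removed by $M$ applications of a
cancellation lemma. Wong \cite{Wong} follows the same plan over number fields,
working with test functions in place of Dirichlet series.

The proof below also starts from the formula of \cite{MS2}, and uses no result
of \cite{MZ}. It does without the nested sums and their evaluation. In the
notation of Theorem~\ref{thm:main}, we fix the product $h=q_1c$ rather than the
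modulus $c$. The possible triples $(q_1,c,a \bmod c)$ then correspond to the
elements $a/c$ of the group $\frac1h\Z/\Z$, and the formula says that two
functions on this group agree. After a dilation of the test function, the
Fourier transforms of these functions can be read off from the definition of
the hyper-Kloosterman sum. They are the two sides of the next balanced formula.

The ingredients have precedents. It is classical that hyper-Kloosterman sums
are built by alternating a finite Fourier transform with the map
$x\mapsto\bar x$ (cf.\ \cite{Katz}). They arise in this way from the chain of
automorphic distributions in \cite{MS2}, which is adapted to the balanced
$\GL(4)$ formula in \cite{BLM}. The cancellation lemma \cite[Lemma~3.2]{MZ}
rests on sorting residues by their greatest common divisor with the modulus
and on the orthogonality of characters, as does our use of Fourier inversion.
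Combinations of Voronoi formulas with $q_1c$ fixed also occur in
\cite[\S3]{KZ}. What is added here is the observation that a single Fourier
transform carries one whole balanced formula to the next.

We now fix notation. Put $e(x)=\exp(2\pi ix)$ and $\N=\{1,2,\ldots\}$. For a
tuple $\bq=(q_1,\ldots,q_r)$ set
\[
 [\bq] \ = \ q_1^{r}q_2^{r-1}\cdots q_r,
\]
the empty tuple having weight $1$. Commas denote concatenation, so that
$[m,\bq]=m^{r+1}[\bq]$ and $[\bq,n]=q_1^{r+1}\cdots q_r^2\,n$. Given $c\in\N$
and $\bq,\bd\in\N^r$, let $c_0=c$ and $c_j=q_jc_{j-1}/d_j$. We write
$\bd\,|\,(\bq;c)$ when all the $c_j$ are integers, which holds for finitely
many $\bd$. In that case, for $a,n\in\Z$, the hyper-Kloosterman sum is
\begin{equation}\label{eq:Kl}
 \Kl_r(a,n,c;\bq,\bd) \ = \
 \sums_{x_1 \bmod c_1}\cdots\sums_{x_r \bmod c_r}
 e\bra{\frac{d_1x_1a}{c}+\sum_{j=2}^r\frac{d_jx_j\overline{x_{j-1}}}{c_{j-1}}
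 +\frac{n\overline{x_r}}{c_r}}.
\end{equation}
Here $x_j$ runs over the invertible classes modulo $c_j$ (there is one if
$c_j=1$) and $\overline{x_j}$ is its inverse. For $r=0$ the sum is understood
to be $e(an/c)$.

Throughout, $N\ge3$ and $F$ is a cuspidal automorphic form on
$\GL(N,\Z)\backslash\GL(N,\R)$ generating an irreducible representation of
$\GL(N,\R)$. It need not be spherical or a Hecke eigenform. Its representation
parameter $(\lambda,\delta)\in\C^N\times(\Z/2\Z)^N$ and abelian Fourier
coefficients $A(m_1,\ldots,m_{N-1})$ are defined and normalized as in
\cite[(1.2), (2.2), (2.9)]{MS2}. A test function
$\omega\in C_c^\infty(\R_{>0})$, extended by zero to $\R$, has a Voronoi
transform given symbolically by
\begin{equation}\label{eq:formal}
 \Omega(y) \ = \ \frac1{|y|}\int_{\R^N}\omega\bra{\frac{x_1\cdots x_N}{y}}
 \prod_{j=1}^N e(-x_j)|x_j|^{-\lambda_j}\sgn(x_j)^{\delta_j}\,dx_j,
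\end{equation}
and precisely by \eqref{eq:Omega} below.

\begin{theorem}[Miller--Zhou {\cite[Theorem~1.1]{MZ}}]\label{thm:main}
With $F$, $\omega$, and $\Omega$ as above, suppose that $L,M\ge0$ and
$L+M=N-2$. For all $\bq\in\N^L$, $\bQ\in\N^M$, $c\in\N$, and integers
$a,\bar a$ with $a\bar a\equiv1\pmod c$, we have
\begin{multline*}
 \sum_{\bD|(\bQ;c)}[\bD]\sum_{n=1}^\infty
 A(q_L,\ldots,q_1,D_1,\ldots,D_M,n)\,\Kl_M(\bar a,n,c;\bQ,\bD)\,
 \omega\bra{\frac{[\bD,n]}{[\bq]}}\\
 =\sum_{\bd|(\bq;c)}\frac{[\bd]}{c^{L+1}}\sum_{n\ne0}
 A(|n|,d_L,\ldots,d_1,Q_1,\ldots,Q_M)\,\Kl_L(a,n,c;\bq,\bd)\,
 \Omega\bra{\frac{(-1)^{M+1}[\bd,n]}{c^N[\bQ]}}.
\end{multline*}
\end{theorem}

\noindent
The terms with $n>0$ and $n<0$ are displayed as two separate sums in \cite{MZ}.

\begin{remark}
The passage between different values of $(L,M)$ uses nothing about $A$,
$\omega$, or $\Omega$ beyond absolute convergence. Like the proof in \cite{MZ},
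it therefore applies to any coefficients obeying the usual Voronoi formula,
such as the Rankin--Selberg convolutions in \cite{KZ}. It also applies to the
wider class of test functions in \cite[(1.8)]{MS2}, if the left side is summed
over all $n\neq0$ as in \eqref{eq:S}. The Dirichlet series form of the theorem
is recovered in Remark~\ref{rem:dirichlet}.
\end{remark}

\section{Voronoi formulas with a dilation parameter}\label{sec:dilation}

This section recalls what we need from \cite{MS2}. Let
\[
 G_0(s)=2(2\pi)^{-s}\Gamma(s)\cos(\pi s/2),\qquad
 G_1(s)=2i(2\pi)^{-s}\Gamma(s)\sin(\pi s/2),
\]
with the index read modulo $2$, and put
\[
 \G_+(s)=\prod_{j=1}^N G_{\delta_j}(s+\lambda_j)^{-1},\qquad
 \G_-(s)=\prod_{j=1}^N G_{\delta_j+1}(s+\lambda_j)^{-1}.
\]
Since $G_\eta(s)G_\eta(1-s)=(-1)^\eta$, the functions $\G_\pm$ are holomorphic
in a left half plane, where they grow polynomially on vertical strips. With
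$\widetilde\omega(s)=\int_0^\infty\omega(x)x^{s-1}\,dx$, the meaning given to
\eqref{eq:formal} by \cite[(1.3)--(1.7)]{MS2} is%
\footnote{In \cite[\S2]{MZ} the Mellin integrals for the even and odd parts of
$\Omega$ are printed with the constant $\frac1{2\pi i}$. The constant
$\frac1{4\pi i}$ of \cite[(1.7)]{MS2} is the one that agrees with
\eqref{eq:formal} and with the Dirichlet series identities of \cite{MZ}.}
\begin{equation}\label{eq:Omega}
 \Omega(\pm y) \ = \ \frac1{4\pi i}\int_{\Re s=-\sigma}
 \widetilde\omega(s)\bigl(\G_+(s)\pm\G_-(s)\bigr)\,y^{s-1}\,ds
 \qquad(y>0),
\end{equation}
for any sufficiently large $\sigma$. It follows that
$\Omega(y)\ll_\sigma|y|^{-1-\sigma}$, and that for $t>0$
\begin{equation}\label{eq:dilate}
 \text{the transform of \ } x\mapsto\omega(tx)
 \text{ \ is \ } y\mapsto t^{-1}\Omega(y/t).
\end{equation}
The coefficients $A$ grow at most polynomially, because up to powers of the
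indices they are the Fourier coefficients of a periodic distribution
\cite[(2.8)--(2.9)]{MS2}. Thus all sums against $\omega$ or $\Omega$ below
converge absolutely.

\begin{theorem}[Miller--Schmid {\cite[Theorem~1.10]{MS2}}]\label{thm:MS}
Put $L=N-2$ and $\Phi(y)=|y|\Omega(y)$. For $\bq\in\N^L$, $c\in\N$, and
$a\bar a\equiv1\pmod c$,
\begin{multline*}
 \sum_{n=1}^\infty A(q_L,\ldots,q_1,n)\,e\bra{\frac{\bar an}{c}}\omega(n)\\
 = \ c\sum_{\bd|(\bq;c)}\sum_{n\ne0}
 \frac{A(|n|,d_L,\ldots,d_1)}{|n|\,d_1\cdots d_L}\,
 \Kl_L(-a,n,c;\bq,\bd)\,\Phi\bra{\frac{[\bd,n]}{c^N[\bq]}}.
\end{multline*}
\end{theorem}

\noindent
The residue called $a$ in \cite{MS2} is our $-\bar a$. The first two arguments
of the Kloosterman sum are interchanged there by a misprint, which is pointed
out in \cite[\S2]{MZ}; compare \cite[Theorem~1.1]{KZ}.

One notation will serve for both sides of all the formulas. For $\bq\in\N^L$
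and $\bQ\in\N^M$ with $L+M=N-2$, a reduced fraction $a/c$ modulo $1$, and
$t>0$, let
\begin{equation}\label{eq:S}
 S_{\bq,\bQ}\bra{\frac ac;t}=\sum_{\bD|(\bQ;c)}[\bD]\sum_{n\ne0}
 A(q_L,\ldots,q_1,\bD,|n|)\,\Kl_M(a,n,c;\bQ,\bD)\,
 \omega\bra{\frac{t\,[\bD,n]}{[\bq]}}.
\end{equation}
Define $\widetilde S$ by the same expression, with $\Omega$ in place of
$\omega$ and with $\widetilde A(m_1,\ldots,m_{N-1})=A(m_{N-1},\ldots,m_1)$ in
place of $A$. Apply Theorem~\ref{thm:MS} to $x\mapsto\omega(tx/[\bq])$. By
\eqref{eq:dilate} and the identity $[\bd,n]=n\,d_1\cdots d_{N-2}\,[\bd]$, it
becomes
\begin{equation}\label{eq:base}
 S_{\bq,\emptyset}\bra{\frac{\bar a}c;t} \ = \
 \frac1{t\,c^{N-1}}\,
 \widetilde S_{\emptyset,\bq}\bra{\frac{-a}c;\frac1{tc^N}}
 \qquad(\bq\in\N^{N-2}).
\end{equation}

\section{Proof}\label{sec:proof}

For $0\le M\le N-2$ and $L=N-2-M$, let $(V_M)$ be the assertion that
\begin{equation}\label{eq:V}
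 S_{\bq,\bQ}\bra{\frac{\bar a}c;t} \ = \
 \frac1{t\,c^{L+1}}\,
 \widetilde S_{\bQ,\bq}\bra{\frac{(-1)^{M+1}a}c;\frac1{tc^N}}
\end{equation}
for all $\bq\in\N^L$, $\bQ\in\N^M$, reduced fractions $a/c$, and $t>0$.
Negating every $x_j$ in \eqref{eq:Kl} shows that
$\Kl_L(-a,n,c;\bq,\bd)=\Kl_L(a,-n,c;\bq,\bd)$. So the substitution
$n\mapsto(-1)^{M+1}n$ on the right turns the case $t=1$ of \eqref{eq:V} into
Theorem~\ref{thm:main}. Since $(V_0)$ is \eqref{eq:base}, it suffices to prove
the following.

\begin{theorem}\label{thm:equiv}
The assertions $(V_0),(V_1),\ldots,(V_{N-2})$ are equivalent. This holds for
arbitrary functions $A$, $\omega$, and $\Omega$ for which the series $S$ and
$\widetilde S$ converge absolutely.
\end{theorem}

For $h\in\N$ let $R_h=\frac1h\Z/\Z$. The Fourier transform on this cyclic group
and its inversion formula are
\[
 \widehat f(\alpha)=\sum_{\beta\in R_h}e(h\alpha\beta)f(\beta),\qquad
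 \sum_{\beta\in R_h}e(-h\alpha\beta)\widehat f(\beta)=h\,f(\alpha).
\]
We write elements of $R_h$ as reduced fractions $a/c$ and $x/C$, and we always
let $k$ and $m$ denote the complementary divisors:
\[
 h \ = \ kc \ = \ mC.
\]

\begin{lemma}\label{lem:fourier}
Let $\bq\in\N^\ell$ and $\bQ\in\N^M$ with $\ell+M=N-3$. For $a/c\in R_h$ and
$t>0$,
\begin{align}
 \sum_{x/C\in R_h}e\bra{\frac{hax}{cC}}\,m^{M+1}\,
 S_{(m,\bq),\bQ}\bra{\frac{\bar x}C;tm^N}
 \ &= \ S_{\bq,(k,\bQ)}\bra{\frac ac;t},\label{eq:forward}\\
 \sum_{x/C\in R_h}e\bra{-\frac{hax}{cC}}\,
 S_{\bq,(m,\bQ)}\bra{\frac xC;t}
 \ &= \ h\,k^{M+1}\,S_{(k,\bq),\bQ}\bra{\frac{\bar a}c;tk^N}.
 \label{eq:backward}
\end{align}
Both identities also hold for $\widetilde S$.
\end{lemma}

\begin{proof}
In the definition of $S_{\bq,(k,\bQ)}(a/c;t)$, write the tuple of divisors as
$(m,\bD)$. The conditions on it are $m\,|\,h$ and $\bD\,|\,(\bQ;C)$, where
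$C=h/m$. Calling the first variable of \eqref{eq:Kl} $x$, we have
\[
 \Kl_{M+1}\bigl(a,n,c;(k,\bQ),(m,\bD)\bigr) \ = \
 \sums_{x\bmod C}e\bra{\frac{hax}{cC}}\Kl_M(\bar x,n,C;\bQ,\bD).
\]
Moreover,
\[
 [m,\bD]=m^{M+1}[\bD],\qquad
 \frac{[m,\bD,n]}{[\bq]}=\frac{m^{M+2}[\bD,n]}{[\bq]}
 =\frac{m^N[\bD,n]}{[m,\bq]}.
\]
As $m$ and $x$ vary, $x/C$ runs once through $R_h$, and this gives
\eqref{eq:forward}. Identity \eqref{eq:backward} is its Fourier inverse. No
property of $A$ or $\omega$ was used, so the same argument applies to
$\widetilde S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Let $0\le M\le N-3$, and put $\ell=N-3-M$ and $\varepsilon=(-1)^{M+1}$. Fix
$\bq\in\N^\ell$, $\bQ\in\N^M$, $h\in\N$, and $t>0$. For $x/C\in R_h$, take the
instance of $(V_M)$ with tuples $(m,\bq)$ and $\bQ$, fraction $x/C$, and
dilation $tm^N$, and multiply it by $m^{M+1}$. Because
$m^{N-M-1}C^{\ell+2}=h^{\ell+2}$, it reads
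\begin{equation}\label{eq:onRh}
 m^{M+1}\,S_{(m,\bq),\bQ}\bra{\frac{\bar x}C;tm^N} \ = \
 \frac1{t\,h^{\ell+2}}\,
 \widetilde S_{\bQ,(m,\bq)}\bra{\frac{\varepsilon x}C;\frac1{th^N}}.
\end{equation}
Regard each side as a function of $x/C\in R_h$, and take its Fourier transform
at $\bar a/c$. By \eqref{eq:forward}, the left side gives
\[
 S_{\bq,(k,\bQ)}\bra{\frac{\bar a}c;t}.
\]
On the right, replace $x$ by $\varepsilon x$ and use \eqref{eq:backward} for
$\widetilde S$ at the point $-\varepsilon\bar a/c$, with the roles of $\bq$ and
$\bQ$ exchanged. This gives
\[
 \frac{h\,k^{\ell+1}}{t\,h^{\ell+2}}\,
 \widetilde S_{(k,\bQ),\bq}\bra{\frac{-\varepsilon a}c;\frac{k^N}{th^N}}
 \ = \ \frac1{t\,c^{\ell+1}}\,
 \widetilde S_{(k,\bQ),\bq}\bra{\frac{(-1)^{M+2}a}c;\frac1{tc^N}}.
\]
These are the two sides of the instance of $(V_{M+1})$ with tuples $\bq$ and
$(k,\bQ)$, fraction $a/c$, and dilation $t$. As $\bq$, $\bQ$, $h$, and $t$
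vary, every instance of $(V_M)$ and of $(V_{M+1})$ occurs. Two functions on
$R_h$ agree if and only if their Fourier transforms do, so $(V_M)$ and
$(V_{M+1})$ are equivalent.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:dirichlet}
The Dirichlet series form \cite[Theorem~3.1]{MZ}, which was not needed above,
is the Mellin transform of \eqref{eq:V} in $t$. For $\Re s\gg1$ put
\[
 \mathcal L_{\bq,\bQ}(s,F,a/c)=\sum_{\bD|(\bQ;c)}[\bD]\sum_{n=1}^\infty
 A(q_L,\ldots,q_1,\bD,n)\,\Kl_M(a,n,c;\bQ,\bD)
 \bra{\frac{[\bq]}{[\bD,n]}}^{s},
\]
so that
\[
 \int_0^\infty S_{\bq,\bQ}(\bar a/c;t)\,t^{s-1}\,dt \ = \
 \widetilde\omega(s)\,\mathcal L_{\bq,\bQ}(s,F,\bar a/c).
\]
The left side of \eqref{eq:V} vanishes for large $t$, and the right side is
$O_\sigma(t^\sigma)$ for every large $\sigma$. The integral is therefore entire
in $s$. Since $\widetilde\omega$ can be made nonzero at any given point,
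$\mathcal L_{\bq,\bQ}$ continues to an entire function. The same is true for
the contragredient form $\widetilde F$, whose coefficients are $\widetilde A$.
For $\Re s\ll-1$ we may integrate the right side of \eqref{eq:V} term by term,
using the consequence
$\int_0^\infty\Omega(\pm y)y^{-s}\,dy
=\frac12\widetilde\omega(s)(\G_+(s)\pm\G_-(s))$ of \eqref{eq:Omega}. This
yields the functional equation
\[
 \mathcal L_{\bq,\bQ}(s,F,\bar a/c) \ = \ c^{M+1-Ns}\sum_{\pm}
 \frac{\G_+(s)\pm\G_-(s)}2\,
 \mathcal L_{\bQ,\bq}\bigl(1-s,\widetilde F,\pm(-1)^{M+1}a/c\bigr).
\]
\end{remark}

\end{document}
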